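\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pr}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Local law for long products of independent\\ non-Hermitian band matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider long products of independent non-Hermitian band matrices of size $N$. Each factor is a layer of $2W\times 2W$ Haar unitary blocks on a ring, placed in an imaginary gauge field $h>0$. The bandwidth is arbitrary and may be as small as $W=1$. We find an exact formula for all the Lyapunov exponents. We then prove that, away from explicit critical points, every exponent lies within $O(N^{-2})$ of its classical location, in the bulk and at the edges, uniformly in $W$. In particular the exponents are locally equally spaced. For products of polynomially many factors we obtain a local law for the moduli of the eigenvalues down to the optimal scale. For $W=1$ the spectrum splits in two at $h=1$: the central gap is of order $N^{-1}$ for $h<1$, of order $1$ for $h>1$, and of order $N^{-1/3}$ in a critical window, where it is given by the Hastings--McLeod solution of Painlev\'e II.
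\end{abstract}

\section{Introduction}

This paper is about the fine structure of the spectrum of a product of independent non-Hermitian random matrices, in the case when each factor couples only neighbouring coordinates. We first recall what is known for factors without spatial structure.

\emph{Finitely many factors.}
For a fixed number of $N\times N$ factors with independent entries, the limiting eigenvalue distribution was found by G\"otze--Tikhomirov \cite{GT} and O'Rourke--Soshnikov \cite{OS}. Nemish \cite{Nem} proved that in the bulk it remains accurate on the optimal scale $N^{-1/2+\varepsilon}$. The moment assumptions were relaxed in \cite{GNT}, and Kopel, O'Rourke and Vu \cite{KOV} obtained universality of the correlation functions under four matching moments.

\emph{Long products.}
When the number of factors tends to infinity, the spectrum is governed by the Lyapunov exponents $\lambda_1\geq\dots\geq\lambda_N$. For Gaussian factors they can be computed, because the uniform measure on each Grassmannian is stationary. This idea is due to Newman \cite{New}; the complex case is in \cite{For}.

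\begin{thm}[Newman, Forrester]\label{thm:newman}
For independent complex Ginibre factors with entries of variance $N^{-1}$,
\[
\lambda_k=\frac12\Big(\frac{\Gamma'}{\Gamma}(N-k+1)-\log N\Big)
=\frac12\log\Big(1-\frac{k-1/2}{N}\Big)+O\big((N-k+1)^{-2}\big).
\]
\end{thm}

So the exponents have a limiting density, and locally they form a ``picket fence'' of equally spaced points. The limiting density is universal for classes of factors with iid entries \cite{IN,HJ}. The picket fence, and its crossover to the usual random matrix statistics, have been studied for invariant ensembles in \cite{ABK,LWW,AVP}.

\emph{Local factors.}
In all these results every coordinate interacts directly with every other one. The products that arise from extended dynamical systems \cite{Rue,CPV} or from non-unitary circuits of free fermions \cite{CLFL,XK} have banded factors. One would like to know the density of their exponents and the size of the gaps, since $(\lambda_k-\lambda_{k+1})^{-1}$ is the time that a $k$-dimensional subspace needs to forget its initial position. The obstacle is that the stationary measures are no longer uniform and are in general unknown. The criterion of Goldsheid and Margulis \cite{GM} gives positivity of the gaps, without a rate. Recently Drogin \cite{Dro} proved lower bounds of the correct order on all gaps for transfer matrices built from full GOE blocks. To our knowledge, no analogue of Theorem~\ref{thm:newman} was available for factors of bounded bandwidth. We prove one here, for a model that interpolates between nearest-neighbour and full matrices.

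Let $W\geq1$, let $L\geq2$ be even and put $N=LW$. Write $\psi\in\CC^N$ as $(\psi(a))_{a\in\ZZ/L\ZZ}$ with $\psi(a)\in\CC^W$. For $j\geq1$ let $X_j$ be the $N\times N$ matrix that acts on each pair of blocks $(a,a+1)$ with $a\equiv j \pmod 2$ by
\begin{equation}\label{eq:model}
\begin{pmatrix}\psi(a)\\ \psi(a+1)\end{pmatrix}\mapsto
\begin{pmatrix}U_{11}&e^{-h}U_{12}\\ e^{h}U_{21}&U_{22}\end{pmatrix}
\begin{pmatrix}\psi(a)\\ \psi(a+1)\end{pmatrix}.
\end{equation}
Here the \emph{gates} $U=U^{(j,a)}$ are independent and Haar distributed on $U(2W)$, and $h>0$. For $h=0$ this is the brickwork unitary circuit, and $h$ is the imaginary gauge field of Hatano and Nelson \cite{HN}. Let $\Pi_n=X_n\cdots X_1$, with singular values $s_1\geq\dots\geq s_N$. The Lyapunov exponents are the almost sure limits $\lambda_k=\lim_n n^{-1}\log s_k(\Pi_n)$. Since $\|X_j^{\pm1}\|\leq e^h$, they lie in $[-h,h]$.

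Define diagonal $N\times N$ matrices $\alpha$ and $\sigma$ by
\begin{equation}\label{eq:alpha}
\alpha_x=\frac{2i-1}{2W}-1\quad\text{if }x\equiv i \ (\mathrm{mod}\ 2W),\ 1\leq i\leq 2W,
\qquad \sigma_x=\sgn\alpha_x .
\end{equation}

\begin{thm}\label{thm:exact}
For all $W$, $L$, $h$ and $1\leq k\leq N$,
\[
\lambda_1+\dots+\lambda_k
=h\,\frac{\int \Tr(\sigma P)\,e^{2hN\Tr(\alpha P)}\,dP}{\int e^{2hN\Tr(\alpha P)}\,dP},
\]
where $dP$ is the uniform probability measure on orthogonal projections of rank $k$ in $\CC^N$.
\end{thm}

We next define the classical locations. Write $\av{u}=N^{-1}\sum_xu_x$. For $\kappa\in(0,1)$ consider the system
\begin{equation}\label{eq:sce}
\Big\langle\frac1\omega\Big\rangle=2h,\qquad
\Big\langle\frac{\alpha-b}{\omega}\Big\rangle=2\kappa-1,\qquad
\text{where }\ \omega_x=\sqrt{(\alpha_x-b)^2+4A},
\end{equation}
in the unknowns $b\in\RR$ and $A>0$. It does not depend on $L$. By Proposition~\ref{pr:gamma} below it has a unique solution, except possibly at the points $\kappa_j=j/(2W)$. We set
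\[
\gamma(\kappa)=\frac12\Big\langle\frac{\sigma}{\omega}\Big\rangle,\qquad
\gamma_k=\gamma\Big(\frac{k-1/2}{N}\Big).
\]
The function $\gamma$ is decreasing. Let $\rho$ be the density of $\gamma(\kappa)$ for uniformly distributed $\kappa$. For $1\leq j<2W$ let $I_j$ be the open interval between the $j$th and $(j+1)$th largest of the $2W$ values of $\alpha$, and put
\[
h_j=\frac12\min_{b\in I_j}\av{|\alpha-b|^{-1}}.
\]
Then $\gamma$ jumps at $\kappa_j$, so that the support of $\rho$ has a gap, exactly when $h>h_j$. We call $(h,\kappa)$ \emph{$\tau$-regular} if $\tau\leq h\leq\tau^{-1}$ and $|h-h_j|+|\kappa-\kappa_j|\geq\tau$ for all $j$. Our main result is the following local law.

\begin{thm}\label{thm:main}
For every $\tau>0$ there is $C_\tau$ such that, for all $W$, $L$, $h$ and $1\leq k\leq N$ for which $(h,\frac{k-1/2}{N})$ is $\tau$-regular,
\[
|\lambda_k-\gamma_k|\leq C_\tau N^{-2}.
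\]
If moreover $k<N$ and $\gamma$ does not jump at $k/N$, then
$\lambda_k-\lambda_{k+1}=(N\rho(\gamma_k))^{-1}+O_\tau(N^{-2})$.
\end{thm}

We pass to finite products. As in \cite{Nem}, $Y\prec B$ means that for all $\varepsilon,D>0$ we have $\mathbb{P}[|Y|>N^\varepsilon B]\leq N^{-D}$ when $N$ is large enough, uniformly in all parameters other than $\tau$.

\begin{thm}\label{thm:finite}
Suppose that $(h,\kappa)$ is $\tau$-regular for all $\kappa$. Let $\mu_1,\dots,\mu_N$ be the eigenvalues of $\Pi_n$, ordered by decreasing modulus. Then for all $n\geq1$, all $k$ and all $f\in C_c^2(\RR)$,
\begin{gather}
\frac1N\sum_{i=1}^Nf\Big(\frac1n\log|\mu_i|\Big)-\int f\rho
\ \prec\ \Big(\frac1{N^2}+\frac Nn+\sqrt{\frac{W}{nN}}\Big)\|f''\|_{L_1},\label{eq:linstat}\\
\frac1n\log|\mu_k|-\gamma_k\ \prec\ \frac1{N^2}+\frac{N^2}{n}+\sqrt{\frac{NW}{n}} .\label{eq:rigid}
\end{gather}
The same holds for the singular values.
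\end{thm}

Thus the global law holds for $n\geq N^{1+\varepsilon}$. For $n\geq N^{3+\varepsilon}W$ it holds down to the optimal scale $N^{-1+\varepsilon}$, and each $n^{-1}\log|\mu_k|$ is located with an error much smaller than the spacing.

In the nearest-neighbour case the formulas become elementary, and we can also treat the critical point $h_1=1$.

\begin{thm}\label{thm:one}
Let $W=1$. Then
\[
\rho(\lambda)=\frac12\Big(\frac{h^2(h^2+3\lambda^2)}{(h^2-\lambda^2)^3}-1\Big)
\quad\text{for}\quad
\sqrt{(h^2-h)_+}<|\lambda|<\frac{\sqrt{1+4h^2}-1}{2},
\]
and $\rho$ has no mass elsewhere. As $N\to\infty$,
\[
\lambda_{N/2}-\lambda_{N/2+1}=
\begin{cases}
\dfrac{2h^2}{1-h^2}\,N^{-1}+O(N^{-2}),& h<1\text{ fixed},\\[3mm]
\Big(-\dfrac{2u'(s)}{u(s)}+o(1)\Big)N^{-1/3},& h=1+sN^{-2/3},\ s\in\RR\text{ fixed},\\[3mm]
2\sqrt{h^2-h}+O(N^{-1}),& h>1\text{ fixed},
\end{cases}
\]
where $u$ is the solution of $u''=su+2u^3$ with $u(s)\sim\mathrm{Ai}(s)$ as $s\to+\infty$.
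\end{thm}

\begin{rem}
If $h$ is not one of the $h_j$, Theorem~\ref{thm:main} covers every $k$, including the outer edges and the edges of the gaps. By \eqref{eq:log} below, $h_j\geq\frac14\log W$. So for $h\in[\tau,\tau^{-1}]$ and large $W$ the regularity condition is automatic.
\end{rem}

\begin{rem}
Haar measure is essential in our proof of Theorem~\ref{thm:exact}. We do not prove that the picket fence persists for other laws of the gates, or for band matrices with independent entries. We also do not expect the number of factors required in Theorem~\ref{thm:finite} to be optimal.
\end{rem}

\begin{rem}
For a single vector, the masses $\|\psi(a)\|^2$ evolve as a tilted periodic version of the Beta random walk in random environment of Barraquand and Corwin \cite{BC}. Our stationary measures are in the spirit of those for solvable polymers in the plane \cite{Sep}, on a ring \cite{CGS}, and with matrix weights \cite{ABO,BO}. Lemma~\ref{lem:lin} is a form of the classical relation between the Iwasawa projection and the diagonal part of a matrix \cite{Dui}. The link between the Harish-Chandra--Itzykson--Zuber (HCIZ) integral and the Toda lattice is well known \cite{ZJ}, and the identities in Section~\ref{sec:sce} are ladder relations in the sense of Chen and Ismail \cite{CI}. The leading term, of order $N^2$, of the logarithm of the HCIZ integral was found in \cite{GZ}; it is too coarse to resolve individual exponents.
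\end{rem}

\emph{Outline of the proof.}
On the universal cover of the ring the field $h$ can be removed, and the dynamics becomes unitary. The Gram matrices of the tails of a frame then change one at a time, and a product of powers of their determinants turns out to be a stationary density. This gives Theorem~\ref{thm:exact} in Section~\ref{sec:red}. Sections~\ref{sec:not} and \ref{sec:tools} contain notation and tools. In Section~\ref{sec:rig} we treat $t=2hN$ as a variable and derive an exact system of differential equations in $t$, whose equilibria are the solutions of \eqref{eq:sce}. The underlying Toda equation is elliptic in $(k,t)$. This forces the solution to stay close to an equilibrium, and a coercivity estimate improves the distance to $O(N^{-2})$. Section~\ref{sec:finite} deals with finite products.

\section{Reduction to a unitary matrix integral}\label{sec:red}

We prove Theorem~\ref{thm:exact}. Put $\Lambda_k=\lambda_1+\dots+\lambda_k$. Since $|\det X_j|=1$ and $\Tr\sigma=0$, we may assume that $k<N$.

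\emph{Measures on the Grassmannian.}
A \emph{frame} is an $N\times k$ matrix of rank $k$. Call a function $f\geq0$ on frames a \emph{density} if $f(\Psi B)=|\det B|^{-2N}f(\Psi)$ for all $B\in GL_k(\CC)$. Let $I(f)$ be its average over orthonormal frames.

\begin{lem}\label{lem:cov}
For every density $f$ and $g\in GL_N(\CC)$ we have $I(f\circ g)=|\det g|^{-2k}I(f)$. In particular, if $B$ is an $N\times N$ positive definite matrix and $\Phi$ is a uniform orthonormal frame, then
\begin{equation}\label{eq:acg}
\E\det(\Phi^*B\Phi)^{-N}=(\det B)^{-k}.
\end{equation}
\end{lem}

\begin{proof}
The claim is clear for unitary $g$. In the chart $\binom{I}{Z}$ the uniform measure is proportional to $\det(I+Z^*Z)^{-N}dZ$, so that $I(f)=c\int f\binom{I}{Z}dZ$. For lower triangular $g$ the claim follows by an affine change of the variable $Z$. These two kinds of matrices generate $GL_N(\CC)$. For \eqref{eq:acg} take $f(\Psi)=\det(\Psi^*\Psi)^{-N}$ and $g=B^{1/2}$.
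\end{proof}

A positive continuous density $f$ defines a probability measure on $k$-dimensional subspaces, with Radon--Nikodym derivative $f/I(f)$ evaluated at an orthonormal basis. By Lemma~\ref{lem:cov}, its image under $g$ is the measure defined by $f\circ g^{-1}$.

\emph{Unfolding.}
Extend the rows $\Psi_x$ of a frame $N$-periodically to $x\in\ZZ$, and define
\[
\phi_x=e^{-h\lceil x/W\rceil}\Psi_x,\qquad
H_x=\sum_{y>x}\phi_y^*\phi_y,\qquad d_x=\log\det H_x,\qquad \xi_x=d_{x-1}-d_x .
\]
The $k\times k$ matrices $H_x$ are positive definite. With $\theta=2hL$ we have $H_{x+N}=e^{-\theta}H_x$. Hence $\xi$ is $N$-periodic and $\sum_{x=1}^N\xi_x=k\theta$. In the variables $\phi$, the map \eqref{eq:model} multiplies the rows of the blocks $a$ and $a+1$ by the unitary matrix $U^{(j,a)}$, for every integer $a\equiv j$. (Congruences between block and time indices are modulo $2$.) Therefore
\begin{equation}\label{eq:inv}
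H_{aW}(X_j\Psi)=H_{aW}(\Psi)\qquad\text{if }a\not\equiv j .
\end{equation}

\emph{Stationary measures.}
Replacing $\Psi$ by $\Psi B$ adds $\log|\det B|^2$ to every $d_x$. So
\[
f_j=\exp\Big(-2W\sum_{1\leq a\leq L,\ a\equiv j}d_{aW}\Big),\quad j\in\ZZ/2\ZZ,
\qquad\text{and}\qquad f=\exp\Big(-\sum_{x=1}^Nd_x\Big)
\]
are densities. Let $\nu_j$ and $\nu$ be the corresponding probability measures.

\begin{lem}\label{lem:stat}
If the span of $\Psi$ has law $\nu_j$ and is independent of $X_j$, then the span of $X_j\Psi$ has law $\nu_{j+1}$.
\end{lem}

\begin{proof}
Since $|\det X_j|=1$, it suffices to show that $\E f_j(X_j^{-1}\Psi)$ is a constant multiple of $f_{j+1}(\Psi)$ for deterministic $\Psi$. Fix $a\equiv j$. Let $F$ be the $2W\times k$ matrix formed by the rows $\phi_x$ of the blocks $a$ and $a+1$, and let $B=I+FH_{(a+1)W}^{-1}F^*$. By Sylvester's identity and \eqref{eq:inv},
\[
\det B=e^{d_{(a-1)W}(\Psi)-d_{(a+1)W}(\Psi)},\qquad
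\det(\Phi^*B\Phi)=e^{d_{aW}(X_j^{-1}\Psi)-d_{(a+1)W}(\Psi)},
\]
where $\Phi$ consists of the last $W$ columns of $U^{(j,a)}$. We apply \eqref{eq:acg} with $(2W,W)$ in place of $(N,k)$ and get
\[
\E\, e^{-2Wd_{aW}(X_j^{-1}\Psi)}=e^{-Wd_{(a-1)W}(\Psi)-Wd_{(a+1)W}(\Psi)} .
\]
The gates are independent, so we may multiply these identities over $a$. The result follows from $d_{x+N}=d_x-k\theta$.
\end{proof}

\emph{Growth rate.}
Let $\ell=L^{-1}\sum_{a=1}^Ld_{aW}$. It differs from $\log\det\Psi^*\Psi$ by a bounded function. Since $\sigma$ equals $-1$ on odd blocks and $1$ on even blocks,
\[
S:=\sum_{x=1}^N\sigma_x\xi_x
=(-1)^{j+1}\sum_{1\leq a\leq L,\ a\equiv j}\big(2d_{aW}-d_{(a-1)W}-d_{(a+1)W}\big)
\]
for both parities of $j$. Together with \eqref{eq:inv} this gives
\[
\ell(X_j\Psi)-\ell(\Psi)=\frac{(-1)^{j+1}}{2L}\big(S(X_j\Psi)-S(\Psi)\big).
\]
Start from a subspace with law $\nu_1$, independent of the factors. By Lemma~\ref{lem:stat}, each step increases $\ell$ on average by $(\E_{\nu_0}S-\E_{\nu_1}S)/(2L)$. The cyclic shift by one block exchanges $\nu_0$ and $\nu_1$ and changes the sign of $S$, so this average equals $\E_{\nu_0}S/L$. On the other hand, $\nu_1$ is absolutely continuous. By the Oseledets theorem, $n^{-1}(\ell(\Pi_n\Psi)-\ell(\Psi))$ therefore converges to $2\Lambda_k$ almost surely, and it is bounded. Hence
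\begin{equation}\label{eq:growth}
\Lambda_k=\frac1{2L}\,\E_{\nu_0}\sum_{x=1}^N\sigma_x\xi_x .
\end{equation}

\emph{Linearisation.}
We use two classical integrals (see \cite[Chapters II and IV]{Hel}). Let $B$ be Hermitian with eigenvalues $\beta_1,\dots,\beta_N$, let $s\in\RR^N$ and $s_{N+1}=-1$. Write $M_x$ for the $x$th leading principal minor, $\Delta$ for the Vandermonde determinant, and $c_N=\prod_{i<N}i!$. The HCIZ and Gelfand--Naimark formulas state that
\begin{align}
\int_{U(N)}e^{\sum_xs_x(UBU^*)_{xx}}\,dU&=c_N\frac{\det(e^{s_i\beta_j})}{\Delta(s)\Delta(\beta)},\label{eq:hciz}\\
\int_{U(N)}\prod_{x=1}^NM_x(Ue^BU^*)^{s_x-s_{x+1}-1}\,dU&=c_N\frac{\det(e^{s_i\beta_j})}{\Delta(s)\Delta(e^\beta)}.\label{eq:gn}
\end{align}
The ratio of the two integrals does not depend on $s$. By continuity this is also true when $B$ has multiple eigenvalues.

\begin{lem}\label{lem:lin}
The law of $(\xi_x)_{x=1}^N$ under $\nu$ is the law of $(\theta P_{xx})_{x=1}^N$ under $dP$.
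\end{lem}

\begin{proof}
Let $\Phi$ be the frame with rows $\phi_1,\dots,\phi_N$, and let $P$ be the projection on its span. We may choose the basis so that $\Phi$ is orthonormal. For $0\leq x\leq N$,
\[
(1-e^{-\theta})H_x=I-(1-e^{-\theta})\sum_{y=1}^{x}\phi_y^*\phi_y ,
\]
and the determinant of the right-hand side is $M_x(e^{-\theta P})$, with $M_0=1$. The frame $\Phi$ is the image of $\Psi$ under a fixed diagonal matrix. So by Lemma~\ref{lem:cov} the law of $P$ under $\nu$ is proportional to $\prod_{x<N}M_x(e^{-\theta P})^{-1}dP$. Also $e^{-\xi_x}=M_x/M_{x-1}$. Thus $\E_\nu\exp(-\sum s_x\xi_x)$ is a constant multiple of \eqref{eq:gn}, where $B$ is $-\theta$ times a projection of rank $k$. It is then a constant multiple of \eqref{eq:hciz}, and $s=0$ shows that the constant is $1$.
\end{proof}

Grouping the sites into consecutive windows of length $2W$, we find
\[
\log\frac{f_0}{f}=\sum_{m=1}^{L/2}\ \sum_{x=2(m-1)W+1}^{2mW}(d_x-d_{2mW})
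=W\sum_{x=1}^N\alpha_x\xi_x+\Big(W-\frac12\Big)k\theta .
\]
So $\nu_0$ is proportional to $\exp(W\sum\alpha_x\xi_x)\,\nu$. Since $W\theta=2hN$ and $\theta/(2L)=h$, Theorem~\ref{thm:exact} follows from \eqref{eq:growth} and Lemma~\ref{lem:lin}.

\section{Notations and definitions}\label{sec:not}

From now on $t>0$ is a variable and $t_0=2hN$. For functions of $t$ a prime means $d/dt$. Operations on vectors in $\RR^N$ are performed entrywise, and $\|w\|^2=\av{w^2}$. The constants $c,C$ depend only on $\tau$. The symbol $o(1)$ refers to $N\to\infty$ and is uniform in everything except $\tau$.

For $0\leq k\leq N$ let $\E_k$ be the expectation on projections of rank $k$ with respect to the probability measure proportional to $e^{t\Tr\alpha P}dP$. Define
\[
\Lc[g]=\frac1{2\pi i}\oint\frac{g(s)e^{ts}\,ds}{\prod_{x=1}^N(s-\alpha_x)},\qquad
D_k=\det\big(\Lc[s^{i+j}]\big)_{0\leq i,j<k},\qquad D_0=1,
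\]
where the contour surrounds all the $\alpha_x$. These definitions make sense for every $N$ and every $\alpha\in\RR^N$.

For given $(b,A)$ we write $\beta=\alpha-b$, $\omega=\sqrt{\beta^2+4A}$ and
\[
V=\av{\omega^{-1}},\qquad Z=\av{\beta\omega^{-1}},\qquad
v_0=\av{\omega^{-3}},\qquad v_1=\av{\beta\omega^{-3}}.
\]
We allow $A\leq 0$ as long as all $\beta_x^2+4A$ are positive.

\section{Tools and Methods}\label{sec:tools}

\subsection{Hankel determinants and the Toda lattice}

\begin{lem}\label{lem:hankel}
For $0\leq k\leq N$ there is $c_{N,k}>0$ such that, for all $\alpha\in\RR^N$ and $t>0$,
\[
D_k=(-1)^{k(k-1)/2}\,c_{N,k}\,t^{k(N-k)}\int e^{t\Tr\alpha P}\,dP .
\]
In particular $D_k\neq0$.
\end{lem}

\begin{proof}
By continuity we may assume that the $\alpha_x$ are distinct. The residue theorem and the Cauchy--Binet formula give
\[
(-1)^{k(k-1)/2}D_k=\sum_{|K|=k}\ \prod_{x\in K}\Big(e^{t\alpha_x}\prod_{y\notin K}\frac1{\alpha_x-\alpha_y}\Big).
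\]
Now take $s=\alpha$ in \eqref{eq:hciz}, and let $k$ eigenvalues of $B$ tend to $t$ and the others to $0$. Up to a constant, the limit is $t^{-k(N-k)}\Delta(\alpha)^{-1}$ times the determinant with columns $\alpha^ie^{t\alpha}$, $0\leq i<k$, and $\alpha^i$, $0\leq i<N-k$. Laplace expansion along the first $k$ columns produces the sum above. The constant is positive, because the sum is positive for large $t$.
\end{proof}

It follows that $\Lc$ has monic orthogonal polynomials $p_0,\dots,p_N$, with $p_N=\prod_x(s-\alpha_x)$. For $k<N$ the number $\eta_k=\Lc[p_k^2]=D_{k+1}/D_k$ has the sign $(-1)^k$. Hence
\begin{equation}\label{eq:rec}
sp_k=p_{k+1}+b_kp_k-A_kp_{k-1}\qquad(0\leq k<N),
\end{equation}
where $A_k=-\eta_k/\eta_{k-1}>0$ for $0<k<N$. We put $A_k=0$ for all other integers $k$. Differentiating the orthogonality relations in $t$ gives $p_k'=A_kp_{k-1}$ and $\eta_k'=b_k\eta_k$. Since $b_k$ is the difference of the subleading coefficients of $p_k$ and $p_{k+1}$, we obtain the Toda equations
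\begin{equation}\label{eq:toda}
b_k'=A_k-A_{k+1},\qquad(\log|D_k|)''=-A_k,\qquad
(\log A_k)''+A_{k+1}-2A_k+A_{k-1}=0,
\end{equation}
the last one for $0<k<N$. The integral in Lemma~\ref{lem:hankel} is log-convex in $t$, so that
\begin{equation}\label{eq:Abound}
0\leq A_k\leq k(N-k)/t^2\qquad(0\leq k\leq N).
\end{equation}

\subsection{Properties of $\gamma$}

Let $A\geq0$ and suppose that $\omega_x\leq\delta$ for some $x$. Then $\omega_y\leq|\alpha_y-\alpha_x|+\delta$ for all $y$. The values of $\alpha$ form an arithmetic progression with $2W$ terms and step $1/W$. Therefore
\begin{equation}\label{eq:log}
\min_x\omega_x\leq\delta\quad\Longrightarrow\quad
\Big\langle\frac1{\omega+\delta}\Big\rangle\geq\frac1{2W}\sum_{i=0}^{W-1}\frac1{i/W+2\delta}\geq\frac12\log\frac1{2\delta}.
\end{equation}
A direct computation gives
\begin{equation}\label{eq:jac}
\frac{\partial(V,Z)}{\partial(b,A)}=\begin{pmatrix}v_1&-2v_0\\-4Av_0&-2v_1\end{pmatrix},
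\qquad\text{with determinant }-2(v_1^2+4Av_0^2).
\end{equation}
The next proposition is proved in the Appendix.

\begin{pr}\label{pr:gamma}
\begin{itemize}
\item[(1)] The system \eqref{eq:sce} has exactly one solution with $A>0$ for every $\kappa\in(0,1)$ other than the $\kappa_j$ with $h\geq h_j$. On this set $\gamma$ is real analytic and $\gamma'<0$. It has a downward jump at $\kappa_j$ if $h>h_j$, and extends continuously to $\kappa_j$ if $h=h_j$.
\item[(2)] For every $\tau>0$ there is $\delta>0$, independent of $W$, with the following property. If $(h,\kappa)$ is $\tau$-regular, $A\geq0$ and $|V-2h|+|Z-(2\kappa-1)|\leq\delta$, then
\[
\delta\leq\omega_x\leq\delta^{-1}\ \text{ for all }x,\qquad A+|v_1|\geq\delta .
\]
\item[(3)] At the $\tau$-regular points of the set in (1), $c\leq-\gamma'\leq C$ and $|\gamma''|\leq C$.
\end{itemize}
\end{pr}

\subsection{Euler angles}

\begin{lem}\label{lem:euler}
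Let $\Pi$ be a product of $n$ consecutive factors. Let $F$ be a linear function of $\wedge^k\Pi$ with values in a normed space, and suppose that the supremum $F^*$ of $\|F\|$ over all values of the gates is positive. Then
\[
\E\log\|F\|\geq\log F^*-CnNW\log N,\qquad
\log\|F\|-\E\log\|F\|\prec\sqrt{nNW}.
\]
\end{lem}

\begin{proof}
We use Hurwitz's parametrisation (see \cite{DF}). A uniform unit vector in $\CC^m$ is obtained from a basis vector by $m-1$ rotations of coordinate planes, followed by $m$ uniform phases. The angles are independent, and those of the rotations have densities $2i\cos\varphi\sin^{2i-1}\varphi$ on $[0,\pi/2]$, $1\leq i<m$. By induction on $m$, a gate is a product of $4W^2$ independent plane rotations and one-coordinate phases, whose angles have densities at most $4W$. So $F$ is a function of $2nNW$ independent angles, and in each of them it is a trigonometric polynomial of degree at most one.

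For a nonzero polynomial of this kind, the set $\{\varphi:\|F\|\leq\varepsilon\sup_\varphi\|F\|\}$ has Lebesgue measure at most $C\sqrt\varepsilon$. Indeed, a norming functional reduces this to the case of a scalar quadratic polynomial on the unit circle. Hence, given the other angles, $\log\sup_\varphi\|F\|-\log\|F\|$ is nonnegative and exceeds $y$ with probability at most $CWe^{-y/2}$. Its $L^p$ norm is thus at most $C_p\log N$.

For the first bound, replace the angles one at a time by their values at a maximiser of $\|F\|$. For the second, note that the increments of the Doob martingale of $\log\|F\|$ have $L^p$ norms at most $C_p\log N$, and apply the inequalities of Burkholder and Markov.
\end{proof}

\section{Rigidity of the Lyapunov exponents}\label{sec:rig}

In Sections~\ref{sec:sce}--\ref{sec:strong} we fix $0\leq k<N$ and study $\lambda_{k+1}$. Put
\[
\kappa=\frac{k+1/2}{N},\qquad \zeta=2\kappa-1,\qquad
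b(t)=b_k,\qquad A(t)=\frac{A_k+A_{k+1}}2,
\]
and let $\beta$ and $\omega$ correspond to $(b(t),A(t))$. By Lemma~\ref{lem:hankel},
\begin{equation}\label{eq:R}
R_x(t):=\frac{\partial}{\partial\alpha_x}\log|\eta_k|=t\,(\E_{k+1}P_{xx}-\E_kP_{xx}).
\end{equation}
Theorem~\ref{thm:exact} therefore says that
\begin{equation}\label{eq:lambdaR}
\lambda_{k+1}=\tfrac12\av{\sigma R(t_0)} .
\end{equation}

\subsection{System of self-consistent equations}\label{sec:sce}

\begin{pr}\label{pr:sce}
For all $t>0$ and all $x$ we have $R_x>0$ and $|R_x'|\leq1$. Moreover,
\begin{gather}
2RR''-(R')^2=\omega^2R^2-1,\label{eq:E}\\
\av{R}=t/N,\qquad\av{\beta R}=\zeta .\label{eq:C}
\end{gather}
\end{pr}

\begin{proof}
Fix $x$, write $R=R_x$, $\beta=\beta_x$, and let $g(s)=(s-\alpha_x)^{-1}$. By orthogonality, $R=\Lc[p_k^2g]/\eta_k$. Define
\[
r_k=\frac{\Lc[p_kp_{k-1}g]}{\eta_{k-1}},\qquad
T=A_k\frac{\Lc[p_{k-1}^2g]}{\eta_{k-1}},\qquad G_k=\Lc[p_kg],
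\]
with $r_0=0$, and $T=0$ if $k=0$. For a polynomial $p$ of degree at most $k$ we have $\Lc[p_kpg]=p(\alpha_x)G_k$. Also $(p_k-p_k(\alpha_x))g$ is monic of degree $k-1$. Hence
\begin{equation}\label{eq:prod}
R=\frac{p_k(\alpha_x)G_k}{\eta_k},\qquad
r_k=\frac{p_{k-1}(\alpha_x)G_k}{\eta_{k-1}}=1+\frac{p_k(\alpha_x)G_{k-1}}{\eta_{k-1}},
\end{equation}
where the formulas for $r_k$ hold for $1\leq k\leq N$. It follows that $r_N=1$ and
\begin{equation}\label{eq:quad}
r_k(1-r_k)=RT .
\end{equation}

We check that $R$ never vanishes. If $p_k(\alpha_x)=0$, then the polynomial $p_kg$ is orthogonal to all polynomials of degree less than $k$ for the functional with $\alpha_x$ removed. If $G_k=0$, then $p_k$ is orthogonal to all polynomials of degree at most $k$ for the functional with $\alpha_x$ repeated once more. Both statements contradict Lemma~\ref{lem:hankel}, applied to $N-1$ and $N+1$ points respectively. By \eqref{eq:R}, $R\sim t/N$ as $t\to0$, so $R>0$. The same result for $k-1$ gives $T\geq0$. By \eqref{eq:quad}, $r_k\in[0,1]$ for every $k$.

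Next we differentiate, using $p_k'=A_kp_{k-1}$ and $\eta_k'=b_k\eta_k$:
\[
R'=-2r_k+\Lc[sp_k^2g]/\eta_k-b_kR .
\]
Inserting \eqref{eq:rec} gives $R'=r_{k+1}-r_k$, so $|R'|\leq1$. Inserting $sg=1+\alpha_xg$ instead gives
\[
z:=2r_k-1=\beta R-R' .
\]
In the same way, \eqref{eq:rec} for $k-1$ gives $r_k'=T-A_kR$. Now \eqref{eq:quad} reads $z^2+4RT=1$, that is,
\[
1=(\beta R-R')^2+4A_kR^2+2R(\beta R-R')'=(\beta^2+4A_k-2b')R^2+(R')^2-2RR'' .
\]
By \eqref{eq:toda}, $4A_k-2b'=4A$. This proves \eqref{eq:E}.

Finally, integration by parts in $s$ gives $\Lc[\partial_sp+tp]=\sum_x\Lc[p/(s-\alpha_x)]$ for every polynomial $p$. The choice $p=p_k^2$ yields $t=\sum_xR_x$. The choice $p=(s-b_k)p_k^2$ yields $2k+1=N+\sum_x\beta_xR_x$.
\end{proof}

If the derivatives are dropped from \eqref{eq:E}, then $R=1/\omega$, and \eqref{eq:C} at $t=t_0$ becomes \eqref{eq:sce}. The next two sections justify this. There we assume that $(h,\kappa)$ is $\tau$-regular. Since $|\lambda_{k+1}|$ and $|\gamma_{k+1}|$ are at most $h$, we may also assume that $N$ is large. Let $J=[t_0-\sqrt N,t_0+\sqrt N]$.

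\subsection{Weak estimate}

\begin{lem}\label{lem:slow}
We have
$\displaystyle\int_{|t-t_0|\leq2\sqrt N}\big((A')^2+(b')^2\big)\,dt\leq\frac{C}{\log N}$.
\end{lem}

\begin{proof}
For $(j,t)\in\ZZ\times\RR$ let $\varrho$ be the distance from $(j,t)$ to $(k,t_0)$. Let $\chi_j(t)$ be $1$ for $\varrho\leq N^{2/3}$, $0$ for $\varrho\geq N^{5/6}$, and affine in $\log\varrho$ in between. Then
\[
\sum_j\int\big((\chi_j')^2+(\chi_{j+1}-\chi_j)^2\big)\,dt\leq\frac C{\log N}.
\]
Multiply the last equation of \eqref{eq:toda}, with index $j$, by $A_j\chi_j^2$. Sum over $0<j<N$ and integrate over $t$. There are no boundary terms, because $A_j=0$ for all other $j$. Summation and integration by parts give
\begin{multline*}
\sum_{0<j<N}\int\frac{((A_j\chi_j)')^2}{A_j}\,dt+\sum_j\int(A_{j+1}\chi_{j+1}-A_j\chi_j)^2\,dt\\
=\sum_j\int\big(A_j(\chi_j')^2+A_jA_{j+1}(\chi_{j+1}-\chi_j)^2\big)\,dt .
\end{multline*}
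By \eqref{eq:Abound}, all $A_j$ are at most $C$ for $t\geq t_0/2$, so the right-hand side is at most $C/\log N$. We restrict the left-hand side to the region where $\chi=1$ and use $b'=A_k-A_{k+1}$.
\end{proof}

\begin{pr}\label{pr:weak}
Uniformly in $t\in J$ and in $x$, we have $\omega_x\geq c$ and $R_x=\omega_x^{-1}+o(1)$.
\end{pr}

\begin{proof}
By Proposition~\ref{pr:sce}, the functions $m_\pm=(1\pm R_x')/(2R_x)$ are nonnegative and satisfy the Riccati equations
\[
\pm m_\pm'=\omega_x^2/4-m_\pm^2 .
\]
Fix $s>0$, and let $y_1$ and $y_2$ be the minimum and the maximum of $\omega_x/2$ on $[t-s,t+s]$. Compare $m_+$ with the solutions of the equations with constant coefficients $y_1^2$ and $y_2^2$ that start at time $t-s$ from $0$ and $+\infty$. This gives
\[
y_1-s^{-1}\leq y_1\tanh(y_1s)\leq m_+(t)\leq y_2\coth(y_2s)\leq y_2+s^{-1}.
\]
Reversing time, we get the same bounds for $m_-(t)$. The function $\omega_x$ is Lipschitz in $(b,\sqrt A)$, so Lemma~\ref{lem:slow} implies that $y_2-y_1=o(1)$. Since $s$ is arbitrary,
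\[
R_x^{-1}=m_++m_-=\omega_x+o(1).
\]
For any fixed $\delta>0$ and large $N$ we thus have $\av{(\omega+\delta)^{-1}}\leq\av R=t/N\leq3/\tau$. If $\delta$ is small enough, \eqref{eq:log} shows that $\min_x\omega_x>\delta$. The proposition follows.
\end{proof}

\subsection{Strong estimate}\label{sec:strong}

By Proposition~\ref{pr:weak} and \eqref{eq:C}, for $t\in J$ the point $(b(t),A(t))$ satisfies $V=2h+o(1)$ and $Z=\zeta+o(1)$. So Proposition~\ref{pr:gamma}(2) applies to it. In a disc of radius $c$ around this point, the derivatives of $(V,Z)$ of each order are bounded and the determinant \eqref{eq:jac} is bounded away from zero. By the inverse function theorem, the equations
\[
V=t/N,\qquad Z=\zeta
\]
have a unique solution $(\tilde b(t),\tilde A(t))$ in a smaller disc of radius $c$, and
\[
\delta b:=b-\tilde b=o(1),\qquad\delta A:=A-\tilde A=o(1).
\]
We do not know yet that $\tilde A>0$. By uniqueness, $(\tilde b,\tilde A)$ is locally a smooth function of $t/N$ with bounded derivatives. Let $\tilde\beta,\tilde\omega,\tilde v_1$ correspond to it, and put
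\[
q=R^{1/2},\qquad\tilde q=\tilde\omega^{-1/2},\qquad w=q-\tilde q .
\]
On $J$ we have $c\leq\tilde q\leq C$, $\tilde q''=O(N^{-2})$ and $\max_x|w_x|=o(1)$.

\begin{pr}\label{pr:strong}
We have $\|w(t_0)\|\leq CN^{-2}$.
\end{pr}

\begin{proof}
The pairs $(q^2,b)$ and $(\tilde q^2,\tilde b)$ both satisfy \eqref{eq:C}. Subtracting the two sets of equations, we get $2\av{\tilde qw}=-\|w\|^2$ and $\delta b\,\av{\tilde q^2}=\av{\tilde\beta(2\tilde qw+w^2)}$. In particular,
\begin{equation}\label{eq:constr}
\av{\tilde qw}=O(\|w\|^2),\qquad\delta b=2m+O(\|w\|^2),\qquad
\text{where }\ m=\frac{\av{\tilde\beta\tilde qw}}{\av{\tilde q^2}}=O(\|w\|).
\end{equation}
In terms of $q$, equation \eqref{eq:E} reads
\begin{equation}\label{eq:q}
q''=\Big(\frac{\beta^2}4+A\Big)q-\frac1{4q^3}.
\end{equation}
The right-hand side vanishes at $(\tilde q,\tilde b,\tilde A)$. Expanding around this point, we obtain
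\[
w''=\tilde\omega^2w+\big(\delta A-\tfrac12\tilde\beta\,\delta b\big)\tilde q
+O\big(w^2+(\delta b)^2+|\delta A||w|+N^{-2}\big).
\]
Multiply by $w$ and average. By \eqref{eq:constr}, the term $\delta A\av{\tilde qw}$ is $o(1)\|w\|^2$, and
\begin{align*}
\av{ww''}&=\av{\tilde\omega^2w^2}-m^2\av{\tilde q^2}+o(1)\|w\|^2+O(N^{-2}\|w\|)\\
&=4\tilde A\|w\|^2+\|e\|^2+o(1)\|w\|^2+O(N^{-2}\|w\|),
\qquad\text{where }\ e=\tilde\beta w-m\tilde q .
\end{align*}

We claim that $4\tilde A\|w\|^2+\|e\|^2\geq c\|w\|^2$. Let $\varepsilon$ be a small constant depending on $\tau$. If $\tilde A\geq\varepsilon$, the claim is clear. Otherwise $-o(1)\leq\tilde A<\varepsilon$. Then Proposition~\ref{pr:gamma}(2) gives $|\tilde\beta_x|\geq c$ and $|\tilde v_1|\geq c$, and hence
\[
|\av{\tilde q^2/\tilde\beta}|=|\tilde v_1+O(\varepsilon)|\geq c .
\]
Multiply the identity $w=(e+m\tilde q)/\tilde\beta$ by $\tilde q$ and average. By \eqref{eq:constr} we get $|m|\leq C\|e\|+C\|w\|^2$. The same identity then gives $\|w\|\leq C\|e\|$, which proves the claim.

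Let $y=\|w\|^2$. Since $y''\geq2\av{ww''}$, we have shown that
\[
y''\geq c\,y-CN^{-4},\qquad 0\leq y\leq1\qquad\text{on }J .
\]
By the maximum principle, $y(t)\leq CN^{-4}+\cosh(\sqrt c\,(t-t_0))/\cosh\sqrt{cN}$ on $J$. It remains to put $t=t_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All quantities are now taken at $t=t_0$. We first show that $\tilde A>0$. This is the step that selects the correct edge when $\kappa$ is close to a gap.

Since $\av{q^2}$ is linear in $t$, we have $\av{qq''}=-\av{(q')^2}\leq0$. By \eqref{eq:q},
\[
4A\av{q^2}\leq\av{q^{-2}-\beta^2q^2},\qquad\text{while}\qquad
4\tilde A\av{\tilde q^2}=\av{\tilde q^{-2}-\tilde\beta^2\tilde q^2}.
\]
Here $\av{q^2}=\av{\tilde q^2}=2h$. So \eqref{eq:constr} and Proposition~\ref{pr:strong} give
\begin{equation}\label{eq:branch}
\tilde A\geq A-CN^{-2}\geq-CN^{-2}.
\end{equation}
Suppose that $\tilde A\leq0$. Then $|\tilde\beta_x|\geq\tilde\omega_x\geq c$, and by \eqref{eq:branch}
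\[
\zeta=\av{\tilde\beta/\tilde\omega}=\av{\sgn\tilde\beta}+O(N^{-2}).
\]
But $N\zeta=2k+1-N$ is odd and $N\av{\sgn\tilde\beta}$ is even. This is a contradiction for large $N$.

Thus $(\tilde b,\tilde A)$ is the solution of \eqref{eq:sce} that defines $\gamma(\kappa)$. By \eqref{eq:lambdaR} and Proposition~\ref{pr:strong},
\[
\lambda_{k+1}=\tfrac12\av{\sigma q^2}=\tfrac12\av{\sigma\tilde q^2}+O(N^{-2})=\gamma_{k+1}+O(N^{-2}).
\]
The statement about the spacings follows from this and Proposition~\ref{pr:gamma}(3), both applied with $\tau/2$.
\end{proof}

\subsection{The nearest-neighbour case}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
For $W=1$ we have $\alpha=\sigma/2$ and $h_1=1$. Let $\omega_\pm$ be the values of $\omega$ at $\alpha=\pm\frac12$. The first equation of \eqref{eq:sce} and the definition of $\gamma$ give $\omega_\pm^{-1}=2(h\pm\gamma)$. Moreover $2b=\omega_-^2-\omega_+^2$ and $Z=\gamma-2hb$. Hence
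\[
1-2\kappa=\frac{h^2\gamma}{(h^2-\gamma^2)^2}-\gamma .
\]
The numbers $\omega_\pm$ are the distances from $(b,2\sqrt A)$ to $(\pm\frac12,0)$. So a value of $\gamma$ corresponds to a solution with $A>0$ exactly when $|\omega_+-\omega_-|<1<\omega_++\omega_-$, that is, when $|\gamma|<h^2-\gamma^2<h$. This gives the formula for $\rho$ and its support. The cases $h<1$ and $h>1$ now follow from Theorem~\ref{thm:main}.

For the critical window let $M=N/2$. Since $\sigma=2\alpha$, Theorem~\ref{thm:exact} and Lemma~\ref{lem:hankel} give $\Lambda_k=2h[(\log|D_k|)'-k(N-k)/t]$ at $t=t_0$. Taking the second difference in $k$, we get
\begin{equation}\label{eq:gap}
\lambda_M-\lambda_{M+1}=-2h\,(\log A_M)'(t_0)-\frac2N .
\end{equation}
The left-hand side is nonnegative for all $h$, so $A_M$ is decreasing in $t$.

The compression of a fixed projection of rank $M$ to a uniformly distributed $M$-dimensional subspace of $\CC^{2M}$ has eigenvalue density proportional to $\Delta^2$ on $[0,1]^M$ (see \cite[Chapter~3]{ForBook}). After a linear change of variables, Lemma~\ref{lem:hankel} gives
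\[
D_M=\mathrm{const}\cdot e^{tM/2}\int_{[0,t]^M}\Delta(y)^2e^{-\sum y_i}\,dy=\mathrm{const}\cdot e^{tM/2}F_M(t),
\]
where $F_M$ is the distribution function of the largest eigenvalue of the square Laguerre unitary ensemble. By \cite{TW,Joh}, for every $s\in\RR$,
\[
f_N(s):=\log F_M(2N+2N^{1/3}s)\ \longrightarrow\ f(s):=-\int_s^\infty(y-s)u(y)^2\,dy ,
\]
and $u>0$. The value $t_0=2N+2N^{1/3}s$ corresponds to $h=1+sN^{-2/3}$.

We need the convergence of three derivatives in $s$. Recall that if smooth convex or concave functions converge pointwise to a smooth function, then so do their derivatives. By \eqref{eq:toda}, $f_N''=-4N^{2/3}A_M$, which is negative and increasing. So $f_N$ is concave and $f_N'$ is convex. Hence $f_N'\to f'$ and $f_N''\to f''=-u^2$. Next, $A_MD_M^2=|D_{M-1}D_{M+1}|$, so $\log(-f_N'')+2f_N$ differs from $\log|D_{M-1}D_{M+1}|$ by an affine function. It is therefore concave, again by \eqref{eq:toda}, and its derivative converges. We conclude that
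\[
2N^{1/3}(\log A_M)'(t_0)=\frac{d}{ds}\log(-f_N''(s))\ \longrightarrow\ \frac{2u'(s)}{u(s)} .
\]
Together with \eqref{eq:gap} this completes the proof.
\end{proof}

\section{Products of finitely many factors}\label{sec:finite}

We prove Theorem~\ref{thm:finite}. In this section $\|\cdot\|$ is the operator norm and $\mathcal{E}=N^2\log N$.

\begin{lem}\label{lem:bridge}
Let $B$ be a product of $2L$ consecutive factors. For every deterministic operator $Y\neq0$ on $\wedge^k\CC^N$,
\[
\E\log|\Tr(\wedge^kB\cdot Y)|\geq\log\|Y\|-C\mathcal{E} .
\]
\end{lem}

\begin{proof}
Index the standard basis of $\wedge^k\CC^N$ by $k$-element sets, and choose $K,K'$ with $|Y_{KK'}|\geq2^{-N}\|Y\|$. Take all gates acting on the pair $(L,1)$ to be the identity. The odd--even transposition network sorts $L$ items in $L$ rounds, and it still sorts when the items are blocks and each comparison sorts the union of two blocks \cite[Section~5.3.4]{Knu}. So we can choose permutation gates that move $K$ to $\{1,\dots,k\}$ in $L$ steps, and then move this set to $K'$ in $L$ more steps. The resulting matrix $B_0$ is a weighted permutation matrix with weights at least $e^{-hL}$.

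Any diagonal unitary matrix $Q$ can be absorbed into the last layer of gates. The function $Q\mapsto\Tr(\wedge^k(QB_0)\cdot Y)$ is a trigonometric polynomial, and its coefficient of $\prod_{x\in K'}Q_{xx}$ has modulus at least $e^{-hLk}|Y_{KK'}|$. Its supremum is therefore at least $e^{-CN^2}\|Y\|$. We apply Lemma~\ref{lem:euler} with $n=2L$.
\end{proof}

Let $a_n=\E\log\|\wedge^k\Pi_n\|$. By the cyclic symmetry, any $n$ consecutive factors give the same value. The sequence is subadditive, so $a_n\geq n\Lambda_k$.

For the opposite bound, split a product as $\Pi''B\Pi'$, with $n''$, $2L$ and $n'$ factors. Choose unit vectors $v',v''$ with $\|\wedge^k\Pi'\,v'\|=\|\wedge^k\Pi'\|$ and $\|(v'')^*\wedge^k\Pi''\|=\|\wedge^k\Pi''\|$. Apply Lemma~\ref{lem:bridge}, conditionally on $\Pi'$ and $\Pi''$, to $Y=(\wedge^k\Pi')\,v'(v'')^*(\wedge^k\Pi'')$. We obtain
\[
a_{n'+2L+n''}\geq a_{n'}+a_{n''}-C\mathcal{E} .
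\]
Iterating this gives $(n+2L)\Lambda_k\geq a_n-C\mathcal{E}$. Since $|\Lambda_k|\leq hN$, it follows that $a_n=n\Lambda_k+O(\mathcal{E})$.

For $n\geq2L$, Lemma~\ref{lem:bridge} with $Y=\wedge^k\Pi_{n-2L}$ gives $\E\log|\Tr\wedge^k\Pi_n|\geq n\Lambda_k-C\mathcal{E}$. Moreover,
\[
2^{-N}|\Tr\wedge^k\Pi_n|\leq|\mu_1\cdots\mu_k|\leq s_1\cdots s_k=\|\wedge^k\Pi_n\| .
\]
We apply the concentration bound of Lemma~\ref{lem:euler} to both ends of this chain. Let $u_i$ denote either $n^{-1}\log|\mu_i|$ or $n^{-1}\log s_i$. Then
\begin{equation}\label{eq:partial}
\max_{k}|u_1+\dots+u_k-\Lambda_k|\prec\frac{N^2}n+\sqrt{\frac{NW}n} .
\end{equation}
For $n<2L$ this is trivial, as $|u_i|\leq h$. Now \eqref{eq:rigid} follows from \eqref{eq:partial} and Theorem~\ref{thm:main}.

Since $f(\lambda)=\int f''(y)(\lambda-y)_+\,dy$, it is enough to prove \eqref{eq:linstat} for the functions $(\lambda-y)_+$, simultaneously for all $y$. We have
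\[
\sum_i(u_i-y)_+=\max_{0\leq k\leq N}(u_1+\dots+u_k-ky),
\]
and similarly for the $\lambda_i$. So the two sums differ by at most the left-hand side of \eqref{eq:partial}. By Theorem~\ref{thm:main}, replacing $\lambda_i$ by $\gamma_i$ changes the average by $O(N^{-2})$. Finally, $N^{-1}\sum_i(\gamma_i-y)_+$ is the midpoint approximation of $\int_0^1(\gamma(\kappa)-y)_+\,d\kappa$. The jumps of $\gamma$ lie at multiples of $1/N$, and $\gamma-y$ changes sign in at most one cell. By Proposition~\ref{pr:gamma}(3) the error is $O(N^{-2})$. Theorem~\ref{thm:finite} is proved.

\appendix
\section{Proof of Proposition~\ref{pr:gamma}}

\paragraph{Part (1).}
For fixed $b$, the function $V$ decreases strictly in $A\geq0$, from $V(b,0)=\av{|\alpha-b|^{-1}}\in(0,\infty]$ to $0$. So the solutions of $V=2h$ with $A>0$ form an analytic graph $A=A(b)$ over the set $\mathcal{O}=\{b:V(b,0)>2h\}$, and $A(b)\to0$ at the boundary of $\mathcal{O}$.

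The function $V(b,0)$ is infinite at the values of $\alpha$ and strictly convex on each $I_j$. It decreases to $0$ as $b$ moves away from $[\min\alpha,\max\alpha]$. Hence $\mathcal{O}$ is a bounded open interval, from which a closed subinterval of $I_j$ is removed for each $j$ with $h\geq h_j$. This subinterval is a single point when $h=h_j$.

By \eqref{eq:jac}, along the graph we have $dA/db=v_1/(2v_0)$ and
\begin{equation}\label{eq:derivs}
\frac{dZ}{db}=-\frac{v_1^2+4Av_0^2}{v_0}<0,\qquad
\frac{d}{db}\Big\langle\frac\sigma\omega\Big\rangle
=\frac1{2v_0N^2}\sum_{x,y}\frac{(\sigma_x-\sigma_y)(\alpha_x-\alpha_y)}{\omega_x^3\omega_y^3}>0 .
\end{equation}
At a boundary point of $\mathcal{O}$ the function $Z$ tends to $\av{\sgn(\alpha-b)}$. This limit is $1$ at the leftmost point, $-1$ at the rightmost point, and $2\kappa_j-1$ at both ends of the subinterval removed from $I_j$. Existence, uniqueness, analyticity and $\gamma'<0$ follow, as does continuity at $\kappa_j$ when $h=h_j$.

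Let $h>h_j$, and let $b_-<b_+$ be the ends of the removed subinterval. The vector $|\alpha-b_+|^{-1}-|\alpha-b_-|^{-1}$ has mean zero. It is positive where $\alpha_x>b_+$ and negative where $\alpha_x<b_-$. Since $\sigma$ is a nondecreasing and nonconstant function of $\alpha$, the product of this vector with $\sigma$ has positive mean. So $\gamma$ has a downward jump at $\kappa_j$.

\paragraph{Part (2).}
For small $\delta$ we have $\tau\leq V\leq3/\tau$. Then \eqref{eq:log} gives $\min_x\omega_x\geq c$. The inequality $|\omega_x-\omega_y|\leq2$ gives $\max_x\omega_x\leq C$.

Suppose that the last bound fails for every $\delta$. Then there is a sequence of $\tau$-regular parameters along which $V-2h$, $Z-(2\kappa-1)$, $A$ and $v_1$ all tend to zero. Eventually $c\leq|\beta_x|\leq C$ for all $x$. Since $v_1\to0$, the $\beta_x$ cannot all have the same sign. So $b$ lies in some $I_j$, at distance at least $c$ from its ends. As $I_j$ has length $1/W$, the numbers $W$ are bounded.

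We pass to a subsequence on which $W$ and $j$ are constant and $(b,h,\kappa)$ converges. In the limit $\partial_bV(b,0)=v_1=0$, so $b$ minimises $V(\cdot,0)$ on $I_j$ and $h=h_j$. Also $2\kappa-1=\av{\sgn\beta}$, so $\kappa=\kappa_j$. This contradicts $\tau$-regularity.

\paragraph{Part (3).}
By Part (2), at a solution with $\tau$-regular parameters all the $\omega_x$ are between $c$ and $C$. The absolute values of the two derivatives in \eqref{eq:derivs} are then also between $c$ and $C$: for the first we use $A+|v_1|\geq\delta$, and for the second we use $\av\sigma=0$ and $\av{\sigma\alpha}=\frac12$. The second derivatives along the graph are bounded. The bounds on $\gamma'$ and $\gamma''$ follow by the chain rule.

\end{document}
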